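# The sharp law of quantum slow motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider cold atoms on a period-one resonance of an amplitude modulated standing wave. We prove that any quantum state is on average slower than the classical resonance by at least a fixed multiple of Planck's constant, apart from an explicit term that measures how far the state is out of step with the resonance. The bound holds for every value of Planck's constant and any number of modulation cycles. For a stable resonance with irrational rotation number we find the optimal constant in the semiclassical limit and a long-lived wave packet that attains it. The peak of its momentum distribution obeys a different law from the mean, and for pulsed modulation it can even be faster than the classical resonance.

&nbsp;

Predictions for a wave packet in a nonlinear potential usually rest on a guess about its shape, because Ehrenfest's equations for the mean values do not close. In this letter we show that for atoms on a nonlinear resonance they can be turned into an inequality. This bounds the velocity of the atoms without an ansatz for the state and without an expansion in Planck's constant. We then find the optimal semiclassical form of the bound and construct a wave packet that reaches it.

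The effect in question was discovered by Hug and Milburn [1]. In their simulations, atoms on a resonance moved more slowly than the classical orbit. They explained this by assuming a Gaussian packet, which led them to weaken the potential by the constant factor $e^{-\hbar/4}$. The resonances and the tunneling between them have since been observed [2,3], and nonspreading packets on resonances are reviewed in [4]. Gaussian dynamics in a corrected potential [5] is now known to give mean values up to $O(\hbar^{3/2})$ [6], and in its variational form up to $O(\hbar^2)$ [7], for Gaussian initial states and bounded times. Long-lived packets on stable orbits can be built by perturbation series and normal forms [8], a method we borrow. To our knowledge none of this work proves the sign of the shift or bounds it over all states. Nor can a Gaussian distinguish the mean of a distribution from its peak, a difference seen numerically in a dissipative oscillator [9].

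We describe the center of mass motion by

$$H=\frac{p^2}{2}+V(q,t),\qquad V=-k(t)\cos q,\qquad [q,p]=i\hbar, \tag{1}$$

where $q$ ranges over the real line and $\hbar$ is the scaled Planck constant. The depth $k\ge0$ is any continuous, even, $2\pi$-periodic function. In [1] it is $k=\kappa(1-2\epsilon\cos t)$. By a resonance we mean an odd $2\pi$-periodic solution of $\ddot Q=-k\sin Q$ with $0<Q<\pi$ for $0<t<\pi$. In the snapshots at $t=2\pi j$ it lies on the momentum axis at $P=\dot Q(0)>0$. Small deviations from it obey

$$\ddot\zeta+k\cos Q\;\zeta=0. \tag{2}$$

No nonzero solution of Eq. (2) vanishes twice in $[0,\pi]$, by an argument familiar from sublinear boundary value problems [10]. If $\zeta>0$ between two zeros $t_1<t_2$, then

$$\int_{t_1}^{t_2}k\,(\sin Q-Q\cos Q)\,\zeta\,dt=\big[Q\dot\zeta\big]_{t_1}^{t_2}\le0 .$$

Since $\sin Q>Q\cos Q$, this forces $k=0$ on the interval. Then $\zeta$ is linear, a contradiction. Hence Eq. (2) has a solution $G$ with $G(0)=1$, $G(\pi)=0$ and $G>0$ in between. By symmetry $G(2\pi-t)=-G(t)$.

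Now take any pure or mixed state with finite $\langle q^2+p^2\rangle$ and follow it for $n$ cycles. For $0\le t\le2\pi$, let $\hat\varrho(t)$ be the average of the density operators at the times $t+2\pi j$, $j=0,\dots,n-1$. It solves the same equation of motion. We write $\langle\cdot\rangle_t$ for its mean values and $F_t(q)$ for its probability of a position not exceeding $q$. The mean momentum of the snapshots, with half weight for the first and last, is

$$\bar p=\tfrac12\big(\langle p\rangle_0+\langle p\rangle_{2\pi}\big).$$

An untrapped atom can be arbitrarily fast, so we need a measure of how far the cloud is out of step with the resonance. We use

$$\delta=\big|\langle q\rangle_{2\pi}-\langle q\rangle_0\big|+\int_0^{2\pi}\!\big\langle q^2\,\mathbf 1_{|q|>\pi}\big\rangle_t\,dt+\int_0^\pi\!dt\int dq\,\big[F_t(q)-F_{2\pi-t}(q)\big]_+ , \tag{3}$$

where $[\cdot]_+$ is the positive part. The first two terms record drift and escape from the well. The third vanishes if, like the resonance itself, every quantile of the cloud lies at least as far to the right at time $t$ as at $2\pi-t$. None of them requires the cloud to be narrow.

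Our first result is that there are constants $c>0$ and $A$, depending only on $k$ and $Q$, such that

$$\bar p\;\le\;P-c\,\hbar+A\,\delta \tag{4}$$

for every $\hbar>0$, every state and every $n$.

The best constant is fixed by the linearized motion. Suppose the resonance is stable, meaning that the one-period matrix of Eq. (2) has trace in $(-2,2)$. There is then a unique Floquet solution $u=\rho e^{i\varphi}$ with periodic $\rho>0$, $\varphi(0)=0$ and $2\rho^2\dot\varphi=1$. Uniqueness gives $u(-t)=u^*(t)$. We define the rotation number $\nu$ by $\varphi(t+2\pi)=\varphi(t)+2\pi\nu$, so that $\varphi(\pi)=\pi\nu$. Because $\rho\sin\varphi$ has no second zero in $[0,\pi]$, we have $0<\nu<1$. With $\rho_0=\rho(0)$ and $g=k\rho^3\sin Q$ we put

$$C_m=\frac1{2\rho_0}\int_0^\pi g\;\frac{\sin m(\pi\nu-\varphi)}{\sin m\pi\nu}\,dt . \tag{5}$$

Since $G=\rho\sin(\pi\nu-\varphi)/(\rho_0\sin\pi\nu)$, the first of these numbers is positive:

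$$C_1=\tfrac12\int_0^\pi kG\rho^2\sin Q\,dt>0 . \tag{6}$$

Our second result is that along any sequence of states with $\hbar\to0$, $n\to\infty$ and $\delta=o(\hbar)$,

$$\bar p\;\le\;P-C_1\hbar+o(\hbar). \tag{7}$$

Our third result holds when $\nu$ is also irrational. For each $\sigma\ge2$ and small $\hbar$ there is a wave packet whose exact evolution satisfies

$$\langle p\rangle=P-C_1\hbar+O(\hbar^2),\qquad p_{\rm peak}=P-(C_1+C_3)\hbar+O(\hbar^2), \tag{8}$$

uniformly over all snapshots $0\le 2\pi j\le\hbar^{-\sigma}$. Here $p_{\rm peak}$ is the unique global maximum of the momentum distribution. For $n=\lceil1/\hbar\rceil$ this packet has $\delta=O(\hbar^{3/2})$, so the constant in Eq. (7) is optimal.

To derive Eq. (4) we write $\xi=q-Q$ and $\eta=p-\dot Q$. Ehrenfest's theorem reads

$$\Big(\frac{d^2}{dt^2}+k\cos Q\Big)\langle\xi\rangle_t=k\,\big\langle\sin Q+\xi\cos Q-\sin q\big\rangle_t . \tag{9}$$

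The right side has no definite sign, since the cloud passes through the inflection point of the force twice per cycle. The remedy is to pair the instants $t$ and $2\pi-t$. Positions at different times do not commute, but Eq. (9) involves only their separate distributions, so we may couple these as we like. We choose the quantile coupling of optimal transport [11].

For $0<\lambda<1$ let $q_+$ and $q_-$ be the $\lambda$-quantiles of $F_t$ and $F_{2\pi-t}$. Put $x=(q_+-q_-)/2$ and $y=(q_++q_-)/2$, so that $\sin q_+-\sin q_-=2\sin x\cos y$. We multiply Eq. (9) by $G$ and integrate by parts over $[0,2\pi]$, using $G(2\pi)=-1$ and $\dot G(2\pi)=\dot G(0)$. Folding the second half cycle onto the first gives the exact identity

$$P-\bar p=\int_0^\pi\!dt\;kG\int_0^1\!d\lambda\;\mathcal E\;+\;\tfrac12\dot G(0)\big(\langle q\rangle_{2\pi}-\langle q\rangle_0\big), \tag{10}$$

$$\mathcal E=\big[\sin Q+(x-Q)\cos Q-\sin x\big]+\sin x\,(1-\cos y).$$

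For $0\le x\le\pi$ both parts of $\mathcal E$ are nonnegative, the first because the sine lies below its tangent. This is the origin of slow motion.

We need a quantitative form of this positivity. Let $\xi_\pm=q_\pm\mp Q$, so that $\xi_+^2+\xi_-^2=2[(x-Q)^2+y^2]$, and let

$$\mathcal D=[q_--q_+]_++\sum_\pm q_\pm^2\mathbf 1_{|q_\pm|>\pi}.$$

We claim that for all real $q_\pm$

$$\mathcal E+2\mathcal D\ge\gamma\,(\xi_+^2+\xi_-^2),\qquad\gamma=\frac{\sin^3Q}{48\pi^2}. \tag{11}$$

First let $0\le x\le\pi$ and $|y|\le\pi$. The bracket in $\mathcal E$ equals $(x-Q)^2\int_0^1(1-\tau)\sin[Q+\tau(x-Q)]\,d\tau$, which by concavity is at least $\frac13(x-Q)^2\sin Q$. If $|x-Q|\le\frac12\sin Q$, then $\sin x\ge\frac12\sin Q$, and $1-\cos y\ge2y^2/\pi^2$ gives $\mathcal E\ge\pi^{-2}[(x-Q)^2+y^2]\sin Q$. Otherwise $\mathcal E\ge\frac1{12}\sin^3Q$, while $\xi_+^2+\xi_-^2\le4\pi^2$. In both cases $\mathcal E-\gamma(\xi_+^2+\xi_-^2)\ge0$.

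If $|q_\pm|\le\pi$ and $x<0$, we compare with $x=0$. The $x$-derivative of the last difference is less than 3 in modulus, while $2\mathcal D=4|x|$. Finally, if $L=\max|q_\pm|>\pi$, the difference is at least $-L-1-8\gamma L^2\ge-L^2\ge-\mathcal D$. This proves Eq. (11).

For quantiles one has $\int_0^1[q_--q_+]_+d\lambda=\int[F_t-F_{2\pi-t}]_+dq$, since both sides measure the same area between the two graphs. With $A=\max(2\max kG,\frac12|\dot G(0)|)$ and $w=\langle\xi^2\rangle_t$, Eqs. (10) and (11) therefore give

$$P-\bar p+A\delta\;\ge\int_0^\pi\!dt\;kG\int_0^1\!d\lambda\,(\mathcal E+2\mathcal D)\;\ge\int_0^\pi kG\gamma\,w\,dt . \tag{12}$$

The uncertainty principle prevents $w$ from staying small. We have

$$\ddot w=2\langle\eta^2\rangle-2k\langle\xi(\sin q-\sin Q)\rangle\ge2\langle\eta^2\rangle-2kw,\qquad\langle\eta^2\rangle\ge\frac{\hbar^2}{4w}.$$

Choose a closed interval $I\subset(0,\pi)$ on which $k>0$, and a nonzero smooth function $\chi\ge0$ supported in $I$. With $B=\max(\ddot\chi+2k\chi)$, partial integration and the Cauchy–Schwarz inequality yield

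$$B\int_Iw\,dt\;\ge\;2\int\chi\langle\eta^2\rangle\,dt\;\ge\;\frac{\hbar^2}2\,\frac{\big(\int\sqrt\chi\,dt\big)^2}{\int_Iw\,dt}. \tag{13}$$

Equation (4) follows, with $c=(2B)^{-1/2}\min_I(kG\gamma)\int\sqrt\chi\,dt$.

This derivation uses only the equations of motion for the means of $q$, $p$, $q^2$ and $qp+pq$. Equation (4) therefore survives spontaneous emission, modeled by recoil with a periodic rate and no mean force at any position.

With $\hbar=0$ it also holds classically, where one sees how mild the condition on $\delta$ is. Let $k\le4$, as in [1], and take an orbit that stays in the well and has $(-1)^jp(j\pi)>0$ for all $j$. The half difference $x$ and half sum $y$ of $q(j\pi\pm t)$ obey $\ddot x=-k\cos y\sin x$. By Sturm comparison, $x$ keeps its sign for $0<t<\pi/2$. Hence $\delta=O(1/n)$, and the long-time average momentum of the orbit is at most $P$, however far it strays from the resonance.

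To obtain the sharp constant we pass to the frame that moves and breathes with the resonance [12]. Let $\mu=\sqrt\hbar$ and

$$q=Q+\mu\rho z,\qquad p=\dot Q+\mu\Big(\dot\rho z+\frac v{2\rho}\Big),\qquad z=a+a^\dagger,\qquad v=i(a^\dagger-a),$$

with $[a,a^\dagger]=1$ and $N=a^\dagger a$. For wave functions this means

$$\psi=(\mu\rho)^{-1/2}\exp\Big[\frac i\hbar\Big(\mathcal A+\dot Q\xi+\frac{\dot\rho\,\xi^2}{2\rho}\Big)\Big]\,\phi(z,t),$$

where $\mathcal A$ is the action along $Q$. The transformation is periodic up to a phase. Using $\ddot\rho+k\rho\cos Q=1/(4\rho^3)$, we find $i\dot\phi=K\phi$ with

$$K=\dot\varphi\,(N+\tfrac12)+R,\qquad R=-\tfrac16\mu gz^3+\cdots. \tag{14}$$

Here $\hbar R$ is what remains of $V$ after subtracting its quadratic Taylor polynomial at $Q$. The term of order $\mu^j$ in $R$ is a periodic multiple of $z^{j+2}$. The remainder after order $\mu^M$ is $O(\mu^{M+1}|z|^{M+3})$ for all $z$.

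Suppose Eq. (7) fails, so that $(P-\bar p)/\hbar$ stays below some number smaller than $C_1$ along a subsequence. Equations (12) and (13) then give $\int\chi\langle\xi^2+\eta^2\rangle dt=O(\hbar)$. The logarithmic derivative of $\langle\xi^2+\eta^2\rangle$ is at most $1+\max k$ in modulus, so $\langle N\rangle_t$ is bounded throughout the cycle. Density operators with bounded $\langle N\rangle$ form a compact set in trace norm. We may thus assume that $\hat\varrho(0)$ converges in the moving frame.

By Duhamel's formula the propagator of $K$ converges strongly to $e^{-i\varphi(N+1/2)}$, so $\hat\varrho(t)$ converges to a solution of the harmonic dynamics. This limit is periodic, because $\|\hat\varrho(2\pi)-\hat\varrho(0)\|_1\le2/n$. Stability implies $e^{4\pi i\nu}\ne1$. The limit therefore has $\langle a^2\rangle=0$ and $\langle z^2\rangle=2\langle N\rangle+1\ge1$ at all times.

For fixed $0<t<\pi$ and $Z>0$ we have, uniformly in $q_\pm$,

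$$\mathcal E+2\mathcal D\ge\big[\tfrac14\sin Q-o(1)\big]\sum_\pm\min(\xi_\pm^2,Z\hbar).$$

This follows from Taylor's formula when $\xi_+^2+\xi_-^2\le\sqrt\hbar$, and from Eq. (11) otherwise. We insert it into the first inequality of Eq. (12), apply Fatou's lemma, and let $Z\to\infty$. The result is

$$\liminf\frac{P-\bar p}\hbar\ge\tfrac12\int_0^\pi kG\rho^2\sin Q\,dt=C_1 .$$

This contradiction proves Eq. (7).

We construct the extremal packet by the normal form method [8]. We seek a formal series $U=e^{i\mu S_1}e^{i\mu^2S_2}\cdots$ such that $U^{-1}KU-iU^{-1}\dot U$ is diagonal in $N$. Each $S_j$ is to be a Hermitian polynomial in $a,a^\dagger$ with periodic coefficients. The $j$th factor adds $\dot S_j+i\dot\varphi[N,S_j]$ at order $\mu^j$. A monomial with coefficient $b(t)$ that changes $N$ by $m\ne0$ is thus removed by solving $\dot s+im\dot\varphi s=-b$. This equation has a unique periodic solution, because $m\nu$ is not an integer. Adjoint monomials receive conjugate coefficients, and $S_j$ has parity $(-1)^j$ under $a\to-a$.

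Since $z^3=a^{\dagger3}+3a^\dagger aa^\dagger+{\rm h.c.}$, the first step gives

$$S_1=s_1\,a^\dagger aa^\dagger+\tfrac13s_3\,a^{\dagger3}+{\rm h.c.},\qquad\dot s_m+im\dot\varphi\,s_m=\tfrac12g . \tag{15}$$

We integrate $d(e^{im\varphi}s_m)/dt$ over a cycle, using $g(2\pi-t)=-g(t)$ and $\varphi(2\pi-t)=2\pi\nu-\varphi(t)$, and find

$$s_m(0)=-\rho_0C_m . \tag{16}$$

Let $\Phi(t)$ be the series $U(t)|0\rangle$ truncated after order $\mu^M$. It is a periodic, finite combination of number states, with norm $1+O(\mu^{M+1})$. For a suitable real phase $\theta(t)$, the function $e^{-i\theta}\Phi$ solves $i\dot\phi=K\phi$ up to a residual of norm $O(\mu^{M+1})$. The exact solution $\phi$ starting from the normalized $\Phi(0)$ therefore differs from it by $O(\mu^{M+1}(1+t))$ in norm.

To locate a peak we need a stronger norm. The commutator $[q^jp^l,H]/\hbar$ is a sum of monomials of smaller weight $2j+l$, multiplied by bounded functions. Induction on the weight gives $\|q^jp^l\psi(t)\|=O((1+t)^{2j+l})$, and hence $\|(N+1)^4\phi\|=O(\mu^{-8}(1+t)^{16})$. We apply the inequality $\|(N+1)^2f\|^2\le\|f\|\,\|(N+1)^4f\|$ to the error and choose $M\ge13+34\sigma$. For all $0\le t\le\hbar^{-\sigma}$ this yields

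$$e^{i\theta}\phi=|0\rangle+i\mu\big(s_1a^\dagger+\tfrac13s_3a^{\dagger3}\big)|0\rangle+\mu^2\phi_2+O(\mu^3), \tag{17}$$

with $\phi_2$ even and the error measured in the norm $\|(N+1)^2\cdot\|$. This norm controls moments up to order eight. By Sobolev's inequality it also bounds the momentum wave function and its first two derivatives uniformly.

At a snapshot $\dot\rho=0$, so that $p=P+\mu v/(2\rho_0)$. We have $ia^\dagger|0\rangle=v|0\rangle$ and $ia^{\dagger3}|0\rangle=(3v-v^3)|0\rangle$. By Eqs. (16) and (17) the distribution of $v$ is

$$f(v)=f_0(v)\Big\{1-2\mu\rho_0\big[(C_1+C_3)v-\tfrac13C_3v^3\big]+\mu^2f_2(v)\Big\}+O(\mu^3), \tag{18}$$

where $f_0$ is the standard normal density and $f_2$ is an even polynomial. Its mean is $-2\mu\rho_0C_1+O(\mu^3)$. Since $f$ is uniformly close to $f_0$ together with two derivatives, it has a unique global maximum. Solving $f'=0$ places it at $v=-2\mu\rho_0(C_1+C_3)+O(\mu^3)$, the second order dropping out by parity. This is Eq. (8).

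It remains to estimate $\delta$ for $n=\lceil1/\hbar\rceil$. The drift term is $O(\mu/n)$ and the escape term is $O(\langle\xi^4\rangle)=O(\mu^4)$. If $t$ is further than $\sqrt\mu$ from $0$ and $\pi$, the $q$-integral in the last term of Eq. (3) is at most $\int|\xi_--\xi_+|^5d\lambda/(2Q)^4=O(\mu^3)$.

For the other times we use the continuity equation across the nearby multiple of $\pi$. The current $J=\dot Q|\psi|^2+{\rm Re}\,\psi^*\eta\psi$ satisfies $J\,{\rm sgn}\,\dot Q\ge-|\eta\psi|^2/(4|\dot Q|)$. Its part directed against $\dot Q$ thus has spatial integral $O(\mu^2)$. The $q$-integral is then $O(\mu^{5/2}+\mu/n)$, where the second term comes from the unpaired first and last cycles. These times fill a set of length $2\sqrt\mu$, so altogether $\delta=O(\hbar^{3/2})$.

We can now identify the correct effective potential. Equation (17) gives $\langle q\rangle=Q+\hbar Y+O(\hbar^2)$ with $Y=-2\rho\,{\rm Im}\,s_1$. By Eq. (15), $Y$ is the unique periodic solution of

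$$\ddot Y+k\cos Q\;Y=\tfrac12k\rho^2\sin Q .$$

The same equation governs the first-order displacement of the classical resonance in

$$V_{\rm eff}(q,t)=e^{-\hbar\rho^2(t)/2}\,V(q,t). \tag{19}$$

This is the potential of Gaussian dynamics [5–7], with the width dictated by the resonance. Its periodic orbit gives the mean motion up to $O(\hbar^2)$ for times $\hbar^{-\sigma}$. The constant factor of [1] amounts to replacing $\rho^2$ by $1/2$ in Eqs. (6) and (19).

Experiments locate a resonance by a peak in the momentum distribution [2], and Eq. (19) misses the contribution $C_3$ to its position. A classical ensemble in the original potential does not give the peak correctly either. The classical normal form has the same first generator, which at a snapshot is

$$S_1=-\tfrac14\rho_0\big[(C_1+\tfrac13C_3)z^3+(C_1-C_3)zv^2\big].$$

The ensemble that has the zero-point spread and is stationary to this order has scaled momentum $v+2\mu\,\partial_zS_1$, with $z$ and $v$ independent standard normal variables. To first order its density is

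$$f_{\rm cl}(v)=f_0(v)\Big\{1-\tfrac12\mu\rho_0\big[(C_1+3C_3)v+(C_1-C_3)v^3\big]\Big\}. \tag{20}$$

Its mean agrees with the quantum mean, as Egorov's theorem suggests [13], but its peak lies at $P-\frac14(C_1+3C_3)\hbar$. The shift of the mean is therefore a classical response to zero-point fluctuations, whereas the peak tests the quantum dynamics itself.

The sign of the peak shift depends on $\nu$. With $\beta=\pi\nu-\varphi$, the kernel of $C_1+C_3$ in Eq. (5) is

$$\frac{\sin\beta}{\sin\pi\nu}+\frac{\sin3\beta}{\sin3\pi\nu}=\frac{\sin\beta}{\sin\pi\nu}\;\frac{2\cos2\pi\nu+4\cos^2\beta}{1+2\cos2\pi\nu}.$$

Thus the peak is slow whenever $\cos2\pi\nu\ge0$.

Some such condition is necessary. Let $k$ consist of pulses of area $\Gamma$ at $t=\pm\pi/2$, as in the atomic kicked rotor [14]. For zero pulse length, $Q$ is a triangular wave whose height $q_*$ obeys $\Gamma\sin q_*=4q_*/\pi$. Equation (2) then has period $\pi$, with trace $2-\pi\Gamma\cos q_*=2\cos\pi\nu$ over that period. Hence $\sin^2(\pi\nu/2)=q_*\cot q_*$. By symmetry $\varphi(\pi/2)=\pi\nu/2$, so that

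$$\frac{C_3}{C_1}=\frac{\cos(\pi\nu/2)}{\cos(3\pi\nu/2)}=\frac1{1-4q_*\cot q_*}. \tag{21}$$

For $\frac14<q_*\cot q_*<\frac12$ we obtain $C_1+C_3<0$.

This persists for short continuous pulses. Trajectories and their linearizations converge as the pulse length tends to zero, and the condition $Q(\pi)=0$ determines $P$ as a simple root, since $\sin\pi\nu\ne0$. The rotation number varies continuously with $\Gamma$ and is not constant, so we can choose it irrational. Equation (8) then describes a packet whose mean is slower than the classical resonance while its peak is faster.

For the sinusoidal modulation of [1] we can evaluate the coefficients near the birth of the resonance. Put $\Delta=\kappa-1+\epsilon^2/3$, and let $\epsilon\to0$ with $r=\epsilon/\sqrt\Delta>0$ fixed. The operator $L_0=d^2/dt^2+1-2\epsilon\cos t$ satisfies

$$L_0\big(\sin t-\tfrac\epsilon3\sin2t\big)=\tfrac{\epsilon^2}3(\sin t+\sin3t),\qquad L_0\big(\cos t+\epsilon-\tfrac\epsilon3\cos2t\big)=\tfrac{\epsilon^2}3(\cos3t-5\cos t).$$

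The trajectory from $(0,P)$ with $P=O(\epsilon)$ is $q=P\sin t+O(\epsilon^2)$, and it obeys $L_0q=(1-\kappa)q+q^3/6+O(\epsilon^4)$. Green's identity on $[0,\pi]$ with the first test function gives

$$q(\pi)=-\tfrac\pi2P\,(\Delta-P^2/8)+O(\epsilon^4).$$

So there is a resonance with $P^2=8\Delta+O(\epsilon^3)$.

Along it, Eq. (2) reads $L_0\zeta=[1-\kappa+\frac12P^2\sin^2t+O(\epsilon^3)]\zeta$. Let $\zeta_c$ and $\zeta_s$ be the solutions with the initial data of $\cos t$ and $\sin t$. Green's identity with the two test functions gives $\zeta_s(\pi)=\pi\Delta+O(\epsilon^3)$ and $\dot\zeta_c(\pi)=-\pi\epsilon^2+O(\epsilon^3)$. For an even coefficient the trace of the one-period matrix is $2+4\zeta_s(\pi)\dot\zeta_c(\pi)$ [15], so the resonance is stable.

We write $u=\rho_0\zeta_c+i\zeta_s/(2\rho_0)$ and impose $\dot\rho(\pi)=0$ and $\varphi(\pi)=\pi\nu$. Up to relative errors $O(\epsilon)$, this gives $u=(\cos t+ir\sin t)/\sqrt{2r}$ and $1-\nu=r\Delta$. The numerators in Eq. (5) reduce to $P\sin t\,|u|^2\,{\rm Im}\,u$ for $m=1$ and $P\sin t\;{\rm Im}\,u^3$ for $m=3$. Integrating, we find

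$$PC_1=\frac{1+3r^2}{4r}+O(\epsilon),\qquad PC_3=\frac{1-r^2}{4r}+O(\epsilon). \tag{22}$$

With $\rho^2$ replaced by $1/2$, Eq. (6) gives $1/P$ to leading order. In units of $\hbar/P$, the three descriptions therefore predict the following momentum deficits.

| Description | Mean | Peak |
|---|---|---|
| Quantum packet | $(1+3r^2)/(4r)$ | $(1+r^2)/(2r)$ |
| Gaussian in the potential $e^{-\hbar/4}V$ | $1$ | $1$ |
| Classical ensemble | $(1+3r^2)/(4r)$ | $1/(4r)$ |

The constant factor gives the right mean only at $r=1$ and $r=1/3$, and the right peak only at $r=1$. For small or large $r$ it underestimates both without bound. The parameters $\kappa=1.2$, $\epsilon=0.2$ of [1] correspond to $r\approx0.43$, where the first entry is $0.90$. This suggests why that estimate worked, although corrections in $\epsilon$ and $\hbar$ need not be small there. The quantum peak moves $2(1+r^2)$ times as far as the classical one.

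In summary, slow motion of the mean follows from the concavity of the force and the uncertainty principle, while the peak obeys a separate law with either sign. Equations (4) and (10) are exact at any $\hbar$, but our constant $c$ is crude, and we have shown $\delta$ to be negligible only for small $\hbar$. Equations (7) and (8) are asymptotic at fixed classical parameters, and the peak law concerns the stationary packet rather than a broad thermal cloud. Rescaling time extends all three results to odd subharmonic resonances with one swing per period. The positivity in Eq. (10) also holds for ordered pairs in any symmetric well whose restoring force is concave on the positive side. The slope of such a force decreases with $|q|$, so its increment over an interval of given length is largest when the interval is centered. The bouncer and Morse potentials mentioned in [1] lack this symmetry, and our argument does not decide the sign of their shifts.

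&nbsp;

[1] M. Hug and G. J. Milburn, *Quantum slow motion*, arXiv:quant-ph/9901001.

[2] W. K. Hensinger *et al.*, Phys. Rev. A **64**, 033407 (2001).

[3] W. K. Hensinger *et al.*, Nature **412**, 52 (2001); D. A. Steck, W. H. Oskay, and M. G. Raizen, Science **293**, 274 (2001).

[4] A. Buchleitner, D. Delande, and J. Zakrzewski, Phys. Rep. **368**, 409 (2002).

[5] A. K. Pattanayak and W. C. Schieve, Phys. Rev. E **50**, 3601 (1994).

[6] T. Ohsawa, arXiv:2012.05464, Theorem 1.1.

[7] S. Burkhard, B. Dörich, M. Hochbruck, and C. Lasser, arXiv:2310.16734, Theorem 3.10.

[8] J. V. Ralston, Commun. Math. Phys. **51**, 219 (1976); V. Guillemin, Duke Math. J. **83**, 287 (1996). For Gaussian packets on stable orbits see also E. Sträng, arXiv:0708.3784.

[9] A. H. Houshmand Almani, A. Mortezapour, and A. Nourmandipour, arXiv:2609.05672.

[10] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

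[11] C. Villani, *Topics in Optimal Transportation* (AMS, Providence, 2003), Chap. 2.

[12] H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. **10**, 1458 (1969); G. A. Hagedorn, Ann. Phys. (N.Y.) **269**, 77 (1998).

[13] C. Lasser and C. Lubich, *Computing quantum dynamics in the semiclassical regime*, arXiv:2002.00624.

[14] F. L. Moore *et al.*, Phys. Rev. Lett. **75**, 4598 (1995).

[15] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, New York, 1966), Chap. 1.
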